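\documentclass[12pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defini}[lem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eh}{\hat\varepsilon}
\newcommand{\mh}{\hat\mu}
\newcommand{\Lh}{\hat\Lambda}
\newcommand{\xh}{\hat x}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\skp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\sc On the Critical Rate of Decay for Embedded Eigenvalues of Anisotropic Time-Harmonic Maxwell Problems}
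\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a non-oscillating anisotropic medium in $\R^3$ must approach the vacuum in order to exclude embedded eigenvalues of the Maxwell operator. The critical rate is $r^{-1/3}$. If the coefficients are locally Lipschitz, differ from the identity by $o(r^{-1/3})$ and have gradients of size $o(r^{-4/3})$, then Rellich's theorem holds in every exterior domain and there are no non-zero eigenvalues. For every $0<\tau<1/3$ we construct a smooth, real, non-magnetic medium in the whole space which satisfies $\partial^\beta(\eps-1)=O(r^{-\tau-|\beta|})$ for all $\beta$ and has an embedded eigenvalue. Thus the Kato--Agmon--Simon theorem, which allows any $\tau>0$ for scalar waves, fails for Maxwell's equations. As an application of the first result we obtain uniqueness for the radiation problem.\\[2ex]
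{\bf AMS MSC-Classifications} 35Q61, 35P25, 35B60, 78A25
\end{abstract}

\tableofcontents

\section{Introduction}

The limiting absorption principle solves an exterior time-harmonic problem up to a Fredholm alternative. Unique solvability at every frequency then depends on the absence of eigenvalues. For scalar equations this is well understood through the work of Rellich \cite{rellich}, Kato \cite{kato}, Agmon \cite{agmon} and Simon \cite{simon}. In particular, Lipschitz perturbations of Helmholtz' equation of size $O(r^{-\tau})$, with gradients of size $O(r^{-\tau-1})$, create no positive eigenvalues, however small $\tau>0$ is. This remains true for anisotropic perturbations of the principal part; see Koch and Tataru \cite{kt}.

We study the same question for Maxwell's equations
\begin{equation}\label{max}
\curl E=i\omega\mu H,\qquad \curl H=-i\omega\eps E\qquad\text{in }\Omega .
\end{equation}
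Here $\omega\in\R\setminus\{0\}$, the set $\Omega\subset\R^3$ is open and connected with compact (possibly empty) complement, and $\eps,\mu$ are real symmetric positive definite matrix fields. We write
$$u:=(E,H),\qquad \Lambda:=\diag(\eps,\mu),\qquad \Lh:=\Lambda-1=\diag(\eh,\mh),\qquad r:=|x|.$$

For isotropic media, absence of eigenvalues was proved by Eidus \cite{eidus} and, under integrability assumptions, by Cossetti and Mandel \cite{cm}. Eidus also treated anisotropic short-range media satisfying a repulsivity condition, and \=Okaji \cite{okaji} developed a first order approach to theorems of Kato's type. For $\Lh=O(r^{-\tau})$ with $\tau>1$, Picard, Weck and Witsch \cite{pww} proved polynomial decay of eigenfields and a Fredholm alternative. Pauly \cite{pauly} extended this to differential forms and showed exponential decay for $C^2$-coefficients. He also describes the route through polynomial decay, exponential decay, compact support and unique continuation, and reports its completion by Bauer for \eqref{max} with $C^2$-coefficients. For long-range media the limiting absorption principle was studied by Tamura \cite{tamura} and Weder \cite{weder}.

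We show that the scalar theory extends to a part of the long-range regime, and only to a part. Our two main results are the following.
\begin{description}
\item[\quad Absence (Theorem \ref{absence}).] If $\Lambda$ is locally Lipschitz and $|\Lh|+r|\nabla\Lambda|=o(r^{-1/3})$, then every solution of \eqref{max} with $(1+r)^{-t}u\in L^2$ for some $t<1/2$ vanishes. No boundary condition is needed.
\item[\quad Existence (Theorem \ref{existence}).] For every $0<\tau<1/3$ there is a smooth $\eps$ on $\R^3$, with $\partial^\beta\eh=O(r^{-\tau-|\beta|})$ for all $\beta$, such that \eqref{max} with $\mu=1$ and $\omega=1$ has a non-trivial solution in the Schwartz class.
\end{description}
So the critical exponent is $1/3$. We do not decide the borderline case in which $o(r^{-1/3})$ is replaced by $O(r^{-1/3})$. The familiar sources of embedded eigenvalues are oscillating coefficients, as in the example of von Neumann and Wigner, and rough coefficients, as in Demchenko's example \cite{demchenko}. Our medium is of neither kind: near infinity $\eh$ is a smooth homogeneous field plus a rapidly decreasing one. We know of no earlier example of this type for \eqref{max}, and of no earlier identification of the critical rate.

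The exponent has a heuristic explanation. A biaxial medium with anisotropy of size $\delta$ has optic axes, near which the group velocity depends very sensitively on the wave vector (conical refraction). If an axis turns at the rate $1/r$, a ray can change its direction by an angle $\delta$ over a distance $\delta r$. Its curvature is then comparable with that of the sphere of radius $r$, no matter how small $\delta$ is. So large spheres need not be convex with respect to the rays. The deflection of the ray is $\delta^2r$, while a beam of length $\delta r$ has width at least $(\delta r)^{1/2}$. Waves therefore feel the deflection only if $\delta^3r\gg1$.

The main tool for the first result is a local estimate of Carleman type (Section \ref{secloc}). On small cells in phase space we reduce \eqref{max} to a $2\times2$-system for the two polarizations, and we control the distance of its coefficient matrix from the normal matrices. This works for weights $e^\varphi$ with $\varphi'\gtrsim r^{-1/3}$. A virial identity works for $\varphi'\lesssim r^{-1/3}$ (Section \ref{secdecay}), so the two ranges meet. For the second result (Section \ref{secex}) we build wave packets along bent rays, superpose them with random coefficients and absorb the remaining error into $\eps$. Superposing approximate solutions and absorbing the error into a coefficient is the classical scheme for non-uniqueness in Cauchy problems; see Pli\'s \cite{plis} and Alinhac and Baouendi \cite{ab}. The packets come from H\"ormander's quasi-mode construction \cite{hoer}.

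\section{Definitions and preliminaries}

Fix $r_0\geq1$ such that $\{r\geq r_0\}\subset\Omega$. We write $B(x,\varrho)$ for open balls, $B_\varrho:=B(0,\varrho)$, $\xh:=x/r$ and $D:=-i\nabla$. The norm and scalar product of $L^2$ are $\|\cdot\|$ and $\skp\cdot\cdot$. The products $a\cdot b$ and $a\times b$ are bilinear on $\C^3$. A smooth field is \emph{rapidly decreasing} if each of its derivatives is $O(r^{-n})$ for all $n$.

\begin{defini}\label{moderate}
We call $\Lambda$ {\sf admissible} if $\eps$ and $\mu$ are real, symmetric, bounded, uniformly positive definite and locally Lipschitz in $\Omega$. For $1/3\leq\sigma\leq1/2$ an admissible $\Lambda$ is called $\sigma$-{\sf moderate} if
$$\Lh=o(r^{-\sigma}),\qquad \nabla\Lambda=o(r^{2\sigma-2})\qquad\text{as }r\to\infty .$$
\end{defini}

The main case is $\sigma=1/3$. Larger values of $\sigma$ ask for more decay of $\Lh$ and less decay of its gradient. In all cases $r\nabla\Lambda=o(1)$.

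A dilation and a change of the sign of $H$ reduce \eqref{max} to $\omega=1$, which we assume in all proofs. For $\zeta\in\C^3$ and $f=(f_1,f_2)\in\C^2$ we put
$$M(\zeta)u:=(-\zeta\times H,\zeta\times E),\qquad \zeta\cdot u:=(\zeta\cdot E,\zeta\cdot H),\qquad \zeta f:=(f_1\zeta,f_2\zeta),$$
and $S:=M(\xh)$. The matrix $S$ is real and symmetric with norm one. From \eqref{max} we get
$$M(D)u=\Lambda u,\qquad D\cdot\Lambda u=0 .$$
Hence $v=e^\varphi u$ satisfies the same equations with $D$ replaced by $D+i\nabla\varphi$. We shall use the identities
\begin{align}
M(a)M(b)u&=(a\cdot b)u-b\,(a\cdot u),\label{clifford}\\
\|\nabla w\|^2&=\|M(D)w\|^2+\|D\cdot w\|^2,\qquad w\in H^1(\R^3).\label{gaffney}
\end{align}
Solutions are understood in $L^2_{\rm loc}$. For admissible $\Lambda$ they belong to $H^1_{\rm loc}$: locally $E$ is an $H^1$-field plus a gradient $\nabla q$ with $\operatorname{div}\eps\nabla q\in L^2$, and similarly for $H$. For smooth $\Lambda$ the same argument gives smoothness and interior estimates of all derivatives by the $L^2$-norm.

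The following unique continuation principle is due to Nguyen and Wang \cite{nw}; see also \cite[Theorem 5]{bct}. For smoother coefficients it goes back to Leis \cite{leis} and to Eller and Yamamoto \cite{ey}.

\begin{lem}\label{ucp}
Let $\Lambda$ be admissible in a connected open set. A solution of \eqref{max} in this set which vanishes in some ball vanishes identically.
\end{lem}

\section{A localization lemma}\label{secloc}

Let $\Lambda$ be $\sigma$-moderate and fix $c>0$. We use the weights
\begin{equation}\label{weight}
\varphi:=\lambda r^{1/2}+c\,r^{2\sigma},\qquad\lambda\geq0 .
\end{equation}
They satisfy $-\varphi'/(2r)\leq\varphi''\leq0$ and $|\nabla^3\varphi|\lesssim\varphi'/r^2$. In this section $\lesssim$ involves absolute constants only. For parameters $\theta>0$ and $K\geq1$ we define the following functions of $r$:
$$\kappa:=\varphi',\quad k:=\sqrt{1+\kappa^2},\quad\gamma:=\sqrt{\kappa/r},\quad\delta:=\theta r^{-\sigma},\quad L:=\frac1\gamma+\frac{\delta r}{k},\quad \ell:=KL .$$

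\begin{lem}\label{local}
There is an absolute constant $C_0$ with the following property. For every $K\geq1$ there are $\theta>0$ and $R>2r_0$ such that, for all $\lambda\geq0$ and $|x_0|\geq R$, the radius $\ell=\ell(|x_0|)$ is at most $|x_0|/4$ and every solution $u$ of $M(D)u=\Lambda u$ satisfies
$$\|e^\varphi u\|_{L^2(B(x_0,\ell))}\leq\frac{C_0}{K}\,\|e^\varphi u\|_{L^2(B(x_0,2\ell))} .$$
\end{lem}

\begin{proof}
All the above functions are evaluated at $r=|x_0|$. We also put
$$\delta':=\theta r^{2\sigma-2},\qquad\rho:=\gamma^2\ell,\qquad s:=K(\rho+\delta k).$$
Since $\gamma\ell\geq1$, we have $1/\ell\leq\gamma\leq\rho\leq s$. By Lemma \ref{param} we can choose $\theta$ and then $R$, independently of $\lambda$, such that
\begin{equation}\label{small}
\ell\leq\frac r4,\qquad s\leq\frac{\kappa}{100K},\qquad k\delta'\ell+\frac{\kappa\ell^2}{r^2}\leq\frac1\ell,\qquad s(\rho+\delta)\leq\frac k\ell .
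\end{equation}
In particular $k\ell\geq1$. After increasing $R$, the number $\delta$ is as small as we like, and $|\Lh|\leq\delta$, $|\nabla\Lambda|\leq\delta'$ in $B(x_0,2\ell)$. We rotate so that $x_0=re_3$, put $y:=x-x_0$, and normalize $\|e^\varphi u\|_{L^2(B(x_0,2\ell))}=1$.

\medskip\noindent\emph{Step 1: freezing the coefficients.}
Let $w:=\chi e^\varphi u$, where $\chi\in C_c^\infty(B(x_0,2\ell))$, $0\le\chi\le1$, $\chi=1$ in $B(x_0,\ell)$ and $|\nabla\chi|\lesssim1/\ell$. We must show $\|w\|\lesssim1/K$. The equations, \eqref{gaffney} and the smallness of $\delta$ give $\|\nabla w\|\lesssim k$. Put
$$\mathsf H:=\nabla^2\varphi(x_0)=\diag(\gamma^2,\gamma^2,\varphi''),\qquad Z:=D+i\kappa e_3+i\mathsf Hy .$$
The components of $Z$ commute. Replacing $D+i\nabla\varphi$ by $Z$ causes an error $\lesssim\kappa\ell^2/r^2$ in the equations for $w$. Replacing $\Lambda$ by $\Lambda(x_0)$ causes an error $\lesssim k\delta'\ell$. From now on $\Lambda,\eps,\mu$ denote the values at $x_0$. By \eqref{small},
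\begin{equation}\label{frozen}
M(Z)w-\Lambda w=f,\qquad Z\cdot\Lambda w=g,\qquad\|f\|+\|g\|\lesssim1/\ell ,
\end{equation}
and $w,f,g$ are supported in $\{|y|\leq2\ell\}$.

As in \cite{leis,ey} we pass to a weakly coupled second order system. We use $\eps Z\times(Z\times E)=Z(Z\cdot\eps E)-(Z\cdot\eps Z)E$ and the same formula for $\mu$ and $H$. Then \eqref{frozen} yields
\begin{equation}\label{second}
\diag(Z\cdot\eps Z-1,\;Z\cdot\mu Z-1)\,w=C(Z)w+F_0+\sum_{n=1}^3Z_nF_n .
\end{equation}
The $F_n$ are supported in $\{|y|\leq2\ell\}$ with $\|F_n\|\lesssim1/\ell$, and
$$C(\zeta)(E,H):=\big(\eh E-\eps\zeta\times\mu H+\zeta\times H,\ \ \mh H+\mu\zeta\times\eps E-\zeta\times E\big).$$
This matrix is affine in $\zeta$ with coefficients of size $\lesssim\delta$. Up to an error $\lesssim\delta^2|\zeta|$ it equals
\begin{equation}\label{cone}
C_1(\zeta)(E,H):=\big(\eh E-\eh\zeta\times H-\zeta\times\mh H,\ \ \mh H+\mh\zeta\times E+\zeta\times\eh E\big).
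\end{equation}

\medskip\noindent\emph{Step 2: localization in frequency.}
Fix a real $\psi\in C_c^\infty(\R^3)$ with $\sum_{j\in\mathbb Z^3}\psi(\cdot-j)^2=1$, and put
$$\psi_j:=\psi(D/\rho-j),\quad w_j:=\psi_jw,\quad\xi_j:=\rho j,\quad\zeta_j:=\xi_j+i\kappa e_3,\quad W_j:=Z-\zeta_j .$$
The $w_j$ are Schwartz functions and $\sum\|w_j\|^2=\|w\|^2$. We write $h_j=\OO(A)$ if $\sum\|h_j\|^2\lesssim A^2$, the sum running over the indices under consideration. If $h$ is supported in $\{|y|\leq2\ell\}$, then
\begin{equation}\label{cells}
\psi_jW_j^\beta h=\OO(\rho^{|\beta|}\|h\|)\quad(|\beta|\leq2),\qquad[\psi_j,Z]h=\OO(\|h\|/\ell).
\end{equation}
For the first bound, move the factors $D-\xi_j$ to the left and use $|\mathsf Hy|\leq2\rho$ and $|\mathsf H|\leq\rho^2$. For the second, note that the commutators are Fourier multipliers of size $\lesssim\gamma^2/\rho=1/\ell$ whose supports have bounded overlap.

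Applying $\psi_j$ to \eqref{frozen} and using $\|Z\cdot\Lh w\|\lesssim\delta k$, we find
\begin{equation}\label{first}
(M(\zeta_j)-1)w_j=\OO(s/K),\qquad\zeta_j\cdot w_j=\OO(s/K).
\end{equation}
Let
$$p_j:=\zeta_j\cdot\zeta_j-1=|\xi_j|^2-k^2+2i\kappa\,e_3\cdot\xi_j .$$
By \eqref{clifford}, $p_jw_j=(M(\zeta_j)+1)(M(\zeta_j)-1)w_j+\zeta_j(\zeta_j\cdot w_j)$. Thus $w_j=\OO(1/K)$ for the indices with $|p_j|\geq s(k+|\xi_j|)$.

From now on we consider the other indices. For them $\big||\xi_j|-k\big|\leq s$ and $|e_3\cdot\xi_j|\leq k/50$, by \eqref{small}. For each such $j$ we rotate the basis about $e_3$ so that
$$\zeta_j=(m_0,0,z),\qquad 0.98k\leq m_0\leq1.01k,\qquad z=e_3\cdot\xi_j+i\kappa .$$

\medskip\noindent\emph{Step 3: reduction to two polarizations.}
We have $1-z^2=m_0^2-p_j$ and $|p_j|\leq3sk$. Hence there is $m\in\C$ with
$$m^2+z^2=1,\qquad|m-m_0|\lesssim s,\qquad\re m\geq k/2 .$$
Put $\zeta:=(m,0,z)$ and $n:=\zeta\times e_2=(-z,0,m)$. Define $\pi(E,H):=(E_3,H_3)$ and
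\begin{equation}\label{J}
J(a_1,a_2):=m^{-1}(a_1n+a_2e_2,\;a_2n-a_1e_2).
\end{equation}
Then $M(\zeta)J=J$, $\pi J=1$ and $|J|\lesssim1$. We claim that
\begin{equation}\label{kernel}
|U-J\pi U|\lesssim k^{-1}|(M(\zeta)-1)U|,\qquad U\in\C^6 .
\end{equation}
It suffices to consider $U=(E,H)$ with $E_3=H_3=0$. Then
\begin{align*}
\zeta\times E-H&=(-zE_2-H_1,\;zE_1-H_2,\;mE_2),\\
\zeta\times H+E&=(-zH_2+E_1,\;zH_1+E_2,\;mH_2).
\end{align*}
The third components control $kE_2$ and $kH_2$. The others then control $(1+|z|)E_1$ and $(1+|z|)H_1$. As $1+|z|\geq k$, this proves \eqref{kernel}.

Let $a_j:=\pi w_j$. By \eqref{first} we have $(M(\zeta)-1)w_j=\OO(s)$, so that
\begin{equation}\label{wj}
w_j=Ja_j+\OO(s/k).
\end{equation}
Now apply $\pi\psi_j$ to \eqref{second}. On the left we expand
$$Z\cdot\eps Z=\zeta_j\cdot\eps\zeta_j+T_j+2\eh\zeta_j\cdot W_j+W_j\cdot\eps W_j,\qquad T_j:=2\zeta_j\cdot W_j,$$
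and likewise for $\mu$. By \eqref{cells}, the last two terms and the commutator $[\psi_j,T_j]$ contribute $\OO(s\rho+k/\ell)$. On the right, the $F_n$ contribute $\OO(k/\ell)$, and \eqref{cells} and \eqref{wj} give $\psi_jC(Z)w=C_1(\zeta)Ja_j+\OO(\delta s)$. In view of \eqref{small} we obtain
\begin{equation}\label{reduced}
(T_j+B_j)a_j=\OO(k/\ell),
\end{equation}
with the constant $2\times2$-matrices
$$B_j:=p_j+\diag(\zeta_j\cdot\eh\zeta_j,\;\zeta_j\cdot\mh\zeta_j)-\pi C_1(\zeta)J .$$

\medskip\noindent\emph{Step 4: the reduced system.}
We claim that the distance of $B_j$ from the normal matrices is $\lesssim\delta\kappa$. For $\kappa\geq1$ this is clear, since $|\pi C_1(\zeta)J|\lesssim\delta k$. Let $\kappa\leq1$. By Lemma \ref{symm} the matrix $B_j-p_j$ is complex symmetric. Its entries are linear in the real matrices $\eh,\mh$, with coefficients that are real polynomials in $m_0,m,1/m,z$. These numbers are bounded and have imaginary parts $\lesssim\kappa$. So $B_j-p_j$ differs from a real symmetric matrix by $\lesssim\delta\kappa$, which proves the claim.

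Bring $B_j$ into triangular form by a unitary matrix, and let $\nu_j$ be the off-diagonal entry. The two singular values of the trace-free part of $B_j$ differ by exactly $|\nu_j|$, whereas those of a trace-free normal $2\times2$-matrix coincide. Singular values depend Lipschitz continuously on the matrix. Therefore $|\nu_j|\lesssim\delta\kappa$.

The scalar operator $T_j$ satisfies
$$[T_j^*,T_j]=8\big(\gamma^2m_0^2+\varphi''|z|^2\big)\geq8\gamma^2\big(m_0^2-|z|^2/2\big)\geq\gamma^2k^2 .$$
Hence $\|(T_j+b)h\|\geq\gamma k\|h\|$ for all $b\in\C$ and all Schwartz functions $h$. We apply this to both rows of the triangular system and get
$$\|a_j\|\lesssim\Big(\frac1{\gamma k}+\frac{\delta\kappa}{\gamma^2k^2}\Big)\|(T_j+B_j)a_j\|=\frac Lk\,\|(T_j+B_j)a_j\| .$$
By \eqref{reduced}, $a_j=\OO(L/\ell)=\OO(1/K)$. By \eqref{wj} and \eqref{small}, $w_j=\OO(1/K)$ for these indices too. Thus $\|w\|\lesssim1/K$.
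\end{proof}

\section{Sub-exponential decay}\label{secdecay}

To use Lemma \ref{local} we need $e^\varphi u\in L^2$ for some $c>0$. We combine a virial identity with regularized weights, in the manner of Froese and Herbst \cite{fh}. The point is that $\Lh$ enters the final error term quadratically.

\begin{theo}\label{decay}
Let $\Lambda$ be $\sigma$-moderate and let $u$ solve \eqref{max}. If $r^{-t}u\in L^2(\{r>r_0\})$ for some $t<1/2$, then $\exp(c\,r^{2\sigma})u\in L^2(\{r>r_0\})$ for some $c>0$.
\end{theo}

\begin{proof}
We may assume $t\geq0$. Let $\eta$ be smooth, zero for $r\leq r_0+1$ and one for $r\geq r_0+2$. For $n\in\mathbb N$ we put $v:=e^\varphi\eta u$, where $\varphi$ is one of the weights
$$\text{(I)}\quad\varphi=-t\log(1+r/n),\qquad\qquad\text{(II)}\quad\varphi=c\Big(\frac r{1+r/n}\Big)^{2\sigma},\quad0<c\leq1 .$$
We show that $\|v\|$ is bounded as $n\to\infty$. In case (I), Fatou's lemma then gives $\eta u\in L^2$. This ensures $v\in L^2$ in case (II), and that case proves the theorem.

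Let $\kappa:=\varphi'$, $a:=r\kappa$, $Z:=D+i\kappa\xh$ and $D_r:=\xh\cdot D$. For each $n$ the function $a$ is bounded. By $O(1)$ we denote quantities bounded uniformly in $n$. Note that $v$ is bounded in $H^1_{\rm loc}$ uniformly in $n$. We have
\begin{equation}\label{veq}
M(Z)v=\Lambda v+f,\qquad Z\cdot\Lambda v=g,
\end{equation}
where $f,g$ have fixed compact support and are $O(1)$ in $H^1$. From \eqref{gaffney}, applied first with a cut-off, we get $v\in H^1$ and, for every $\vartheta>0$,
\begin{equation}\label{grad}
\|\nabla v\|\leq(1+\vartheta)\|v\|+C\|\kappa v\|+C_\vartheta .
\end{equation}

For compactly supported $w\in H^1$, integration by parts gives
$$2\re\skp{(M(D)-\Lambda)w}{(x\cdot\nabla+3/2)w}=\skp{(M(D)+r\partial_r\Lambda)w}{w}.$$
We insert $v$, cut off at a radius $\varrho\to\infty$. The cut-off errors are bounded by $C\int_{r>\varrho}|v|(|v|+|\nabla v|)$ and tend to zero. Since $(M(D)-\Lambda)v=f-i\kappa Sv$, we arrive at
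\begin{equation}\label{virial}
\skp{(\Lambda+r\partial_r\Lambda)v}{v}+2\re\skp{aSv}{D_rv}=O(1).
\end{equation}
The first term is at least $(1-\vartheta)\|v\|^2-C_\vartheta$.

In case (I) we have $|a|\leq t$ and $|\kappa|\leq t/r$. The modulus of the second term in \eqref{virial} is at most $2t\|v\|\|\nabla v\|$. As $2t<1$, \eqref{grad} shows that $\|v\|=O(1)$.

In case (II) we have $0\leq\kappa\leq c$, $0\leq a\leq c\,r^{2\sigma}$ and $|a'|\leq\kappa$ on the support of $v$. Let $Z^*:=D-i\kappa\xh$. By \eqref{clifford}, pointwise,
\begin{equation}\label{anti}
aSM(Z)v+M(Z^*)(aSv)+a\xh\,(Z\cdot v)+Z^*(a\,\xh\cdot v)=2aD_rv+O(\kappa|v|).
\end{equation}
Indeed, the terms with the factor $i\kappa a$ cancel, and $|\nabla(a\xh)|\leq C\kappa$.

We take the scalar product of \eqref{anti} with $D_rv$. Let $N:=|v|+|\nabla v|$, and write $\equiv$ for equality up to terms bounded by
$$C\int a|\Lh|\,N\,|D_rv|+C\int\kappa N^2+O(1),$$
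with $C$ independent of $c$ and $n$. We use \eqref{veq} together with $a|\nabla\Lambda|\leq C\kappa$ and $|[Z,D_r]h|\leq C(|h|+|\nabla h|)/r$. The four terms are
\begin{align*}
\skp{aSM(Z)v}{D_rv}&\equiv\skp{aSv}{D_rv},\\
\skp{M(Z^*)(aSv)}{D_rv}&\equiv\skp{aSv}{D_r(\Lambda v+f)}\equiv\skp{aSv}{D_rv},\\
\skp{a\xh\,(Z\cdot v)}{D_rv}&=\skp{a\xh\,(g-Z\cdot\Lh v)}{D_rv}\equiv0,\\
\skp{Z^*(a\,\xh\cdot v)}{D_rv}&\equiv\skp{Z^*(a\,\xh\cdot v)}{D_r(\Lambda v)}\equiv\skp{a\,\xh\cdot v}{D_rg}\equiv0 .
\end{align*}
The integrations by parts are legitimate because $v$, $M(Z)v$ and $Z\cdot\Lambda v$ belong to $H^1$. It follows that $\skp{aSv}{D_rv}\equiv\int a|D_rv|^2$. Completing the square, we find
$$\re\skp{aSv}{D_rv}\geq-C\int\big(a|\Lh|^2+\kappa\big)N^2-O(1).$$
Here $a|\Lh|^2\leq r^{2\sigma}|\Lh|^2\to0$ at infinity, and $\kappa\leq c$. For small $c$, \eqref{grad} and \eqref{virial} therefore give $\|v\|=O(1)$.
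\end{proof}

\section{Absence of eigenvalues}

\begin{theo}\label{absence}
Let $\omega\in\R\setminus\{0\}$ and let $\Lambda$ be admissible with
$$|\Lh|+r|\nabla\Lambda|=o(r^{-1/3}),$$
or, more generally, $\sigma$-moderate for some $\sigma\in[1/3,1/2]$. If $u$ solves \eqref{max} and $r^{-t}u\in L^2(\{r>r_0\})$ for some $t<1/2$, then $u=0$ in $\Omega$. In particular, the Maxwell operator has no eigenvalue in $\R\setminus\{0\}$, whatever the boundary condition.
\end{theo}

\begin{proof}
By Theorem \ref{decay}, and since $2\sigma>1/2$, we can fix $c>0$ such that the weights \eqref{weight} satisfy $e^\varphi u\in L^2(\{r>r_0\})$ for all $\lambda\geq0$.

We square the estimate of Lemma \ref{local} and integrate it over $|x_0|\geq R$ with respect to $\ell(|x_0|)^{-3}dx_0$. The function $\ell$ changes by at most an absolute factor on each interval $[r,2r]$, and $\ell\leq r/4$. So Fubini's theorem gives
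$$\int_{r>2R}e^{2\varphi}|u|^2\leq\frac{C_1}{K^2}\int_{r>R/2}e^{2\varphi}|u|^2$$
with an absolute constant $C_1$. We choose $K^2\geq2C_1$. This fixes $R$ independently of $\lambda$. Since the integrals are finite,
$$\int_{r>2R}e^{2\varphi}|u|^2\leq\int_{R/2<r<2R}e^{2\varphi}|u|^2 .$$
Letting $\lambda\to\infty$ shows that $u=0$ for $r>2R$. Lemma \ref{ucp} completes the proof.
\end{proof}

\section{Embedded eigenvalues}\label{secex}

In this section $\mu=1$ and $\cL_\eps:=\curl\curl-\eps$. If $\cL_\eps E=0$, then $(E,-i\curl E)$ solves \eqref{max} with $\omega=1$.

\begin{theo}\label{existence}
Let $0<\tau<1/3$. There are a real, symmetric, uniformly positive definite $\eps\in C^\infty(\R^3)$ and a real field $E\in C^\infty(\R^3)$, $E\neq0$, with $\cL_\eps E=0$ in $\R^3$ and
$$|\partial^\beta(\eps-1)|\leq C_\beta(1+r)^{-\tau-|\beta|},\qquad|\partial^\beta E|\leq C_\beta\exp(-r^{1-\tau}/2)$$
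for all $\beta$. Near infinity, $\eps-1$ is the sum of a field homogeneous of degree $-\tau$ and a rapidly decreasing field.
\end{theo}

Errors will be absorbed by means of the real symmetric matrix
\begin{equation}\label{absorb}
\mathsf A(E,F):=\frac{F\otimes E+E\otimes F}{|E|^2}-\frac{(E\cdot F)\,E\otimes E}{|E|^4},\qquad E,F\in\R^3,\quad E\neq0 .
\end{equation}
It satisfies $\mathsf A(E,F)E=F$ and $|\mathsf A(E,F)|\leq3|F|/|E|$, and it does not change when $E$ and $F$ are multiplied by the same factor. Suppose that $\cL_\eps E=F$ for smooth real fields and that $E$ has no zero in $\supp F$. Then $\mathsf A(E,F)$, extended by zero, is smooth and $\cL_{\eps+\mathsf A(E,F)}E=0$.

\subsection{The weight and the medium}

Let $\vartheta$ be the polar angle measured from $e_3$, and put
$$\Phi:=\big(r\,G(\vartheta)\big)^{1-\tau},\qquad G(\vartheta):=1+2\cos^2\vartheta,\qquad\nu:=\nabla\Phi/|\nabla\Phi| .$$
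Away from the $e_3$-axis let $\ba$ be the azimuthal unit vector and $\bm:=\ba\times\nu$. Both are tangent to the level surfaces of $\Phi$, and $\bm,\nu$ lie in the meridian plane. In the frame of spherical coordinates, the Hessian of $rG$ at $r=1$ is diagonal with entries
$$0,\qquad G+G''=5-6\cos^2\vartheta,\qquad G+G'\cot\vartheta=1-2\cos^2\vartheta .$$
Consequently,
\begin{equation}\label{curv}
\begin{aligned}
\bm\cdot\nabla^2\Phi\,\bm&>0&&\text{in the \emph{band} }\{\cos^2\vartheta\leq2/3\},\\
\ba\cdot\nabla^2\Phi\,\ba&<0&&\text{in the \emph{caps} }\{\cos^2\vartheta\geq2/3\}.
\end{aligned}
\end{equation}
On the axis, $\ba$ may be any horizontal unit vector.

Choose an axisymmetric smooth unit vector field $p$, homogeneous of degree zero and lying in the meridian planes, such that $p=(\bm+\nu)/\sqrt2$ for $\cos^2\vartheta\leq3/4$ and $p=e_3$ near the axis. This is done by interpolating its angle in the meridian plane. Let $q:=\ba\times p$. Let $\chi(\vartheta)\in[0,1]$ be smooth, equal to one for $\cos^2\vartheta\leq3/4$ and zero near the axis. We define
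$$V:=r^{-\tau}(p\otimes p-\chi\,q\otimes q),\qquad\eps_0:=1+V .$$
The field $V$ is smooth in $\R^3\setminus\{0\}$ and $V\ba=0$. In the meridian plane it has two distinct eigenvalues. In a neighbourhood of the band,
\begin{equation}\label{bandV}
V=r^{-\tau}(\bm\otimes\nu+\nu\otimes\bm).
\end{equation}
In the band, $\bm$ is asymptotically an optic axis, and we shall use bent rays. In the caps the level surfaces are not convex, and almost straight rays will do.

\subsection{Wave packets}

\begin{lem}\label{packets}
For each $x_0$ with $R:=|x_0|$ sufficiently large there are four real fields $W^1,\dots,W^4\in C_c^\infty(B(x_0,R/2))$ such that, with constants independent of $x_0$,
\begin{itemize}
\item[\bf(i)] $|\partial^\beta W^i|\leq C_\beta$ for all $\beta$;
\item[\bf(ii)] $|\partial^\beta(e^\Phi\cL_{\eps_0}e^{-\Phi}W^i)|\leq C_{\beta,n}R^{-n}$ for all $\beta$ and $n$;
\item[\bf(iii)] three of the vectors $W^i(x_0)$ have a determinant of modulus at least $2/R$.
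\end{itemize}
\end{lem}

\begin{proof}
Let $x_*:=x_0/R$ and
$$b:=R^{-\tau},\qquad h:=(Rb^3)^{-1}=R^{3\tau-1}.$$
Since $\tau<1/3$, the number $h$ is a negative power of $R$. Put $e:=\bm(x_*)$ in the band and $e:=\ba(x_*)$ in the caps. We introduce coordinates $z=(t,y)\in\R\times e^\perp$ by
$$x=R(x_*+bte+b^2y).$$
Let $g:=|\nabla\Phi(x_*)|$, $\varkappa:=e\cdot\nabla^2\Phi(x_*)e$ and $V':=\partial_eV(x_*)$. The vectors $\nu,\ba,p,q$ are now taken at $x_*$. By homogeneity,
\begin{align*}
\eps_0(x)&=1+bV(x_*)+b^2tV'+O(b^3),\\
\Phi(x)-\Phi(x_0)&=h^{-1}\big(g\,\nu\cdot y+\varkappa t^2/2+O(b)\big).
\end{align*}
Here and below $O(b^n)$ is $b^n$ times an expression which is smooth in $z$, in the spherical angles of $x_*$, and in $b$ up to $b=0$.

For a constant $k_0$, conjugation by $e^{-\Phi+ik_0e\cdot(x-x_0)}$ turns $D$ into
$$\xi=(k_0+b^2\varsigma)e+b\eta,\qquad\varsigma=hD_t+i\varkappa t+O(b),\qquad\eta=hD_y+ig\nu+O(b).$$
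It turns $\cL_{\eps_0}$ into $\xi\cdot\xi-\xi\otimes\xi-\eps_0$. In each of the two regions we rescale the rows and columns of this matrix so that Lemma \ref{quasi} applies, with $b$ and the angles of $x_*$ as parameters. The hypotheses of that lemma have to be checked only at $b=0$. In the symbols, $\varsigma-i\varkappa t$ and $\eta-ig\nu$ are the real variables dual to $t$ and $y$.

\medskip\noindent\emph{The band.}
Take $k_0=1$ and write the unknown as $bU_0e+U$ with $e\cdot U=0$. Divide the $e$-component of the equation by $-b$ and the other two components by $b^2$. Differentiating $\bm\cdot\nabla\Phi=0$ and $|\bm|=1$ within the meridian plane gives $\partial_e\bm=-(\varkappa/g)\nu$. By \eqref{bandV}, the compression of $V'$ to $e^\perp$ is thus $-2(\varkappa/g)\,\nu\otimes\nu$. The rescaled system is smooth in $b$, and at $b=0$ it reads
$$\begin{pmatrix}U_0+(\eta+\nu)\cdot U\\[1mm]
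(2\varsigma+\eta\cdot\eta)U-\eta\,(U_0+\eta\cdot U)-\nu U_0+2t(\varkappa/g)\,\nu\,(\nu\cdot U)\end{pmatrix}.$$
Eliminating $U_0$ from the symbol leaves the $2\times2$-matrix
$$2\varsigma+\eta\cdot\eta+w\otimes\nu+\nu\otimes w,\qquad w:=\eta+\Big(\frac12+\frac{t\varkappa}g\Big)\nu .$$
Let $s$ be a local branch of $\sqrt{w\cdot w}$, $s\neq0$. The determinant of this matrix is $d(d-2s)$, where
$$d:=2\varsigma+\eta\cdot\eta+w\cdot\nu+s .$$
Where $d=0$, the kernel is spanned by $U=w+s\nu$. We consider the two points
$$z=0,\qquad s\in\{-\tfrac13,-\tfrac14\},\qquad w=\sqrt{g^2+s^2}\;\ba+ig\nu,\qquad2\varsigma=-(s+\tfrac12)^2 .$$
They correspond to real values of the dual variables. At these points $d=0$, $\nabla_yd=0$ and
$$\partial_\varsigma d=2,\qquad\nabla_\eta d=\Big(2+\frac1s\Big)w,\qquad\partial_td=\frac\varkappa g+i\varkappa\Big(2+\frac1s\Big).$$
The $t$-derivative is taken at fixed real dual variables. We have $\varkappa>0$ by \eqref{curv}, and $2+1/s<0$. So the hypotheses of Lemma \ref{quasi} hold. The kernel vector is
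\begin{equation}\label{polone}
U_0e+U=\sqrt{g^2+s^2}\;\ba+(s+ig)\big(\nu-(s+\tfrac12)e\big).
\end{equation}
The real and imaginary parts of these vectors, for the two values of $s$, span $\R^3$.

\medskip\noindent\emph{The caps.}
Let $(p_1,v_1)$, $(p_2,v_2)$ be the eigenpairs $(p,1)$, $(q,-\chi)$ of $V(x_*)$, in either order. Then $|v_1-v_2|\geq1$. Take $k_0=\sqrt{1+bv_1}$ and write the unknown as $bU_0e+U_1p_1+bU_2p_2$. Divide the equations as before. With components referring to $p_1,p_2$, the system at $b=0$ is
$$\begin{pmatrix}U_0+\eta_1U_1\\[1mm]
(2\varsigma+\eta\cdot\eta-tV'_{11})U_1-\eta_1(U_0+\eta_1U_1)\\[1mm]
(v_1-v_2)U_2-tV'_{21}U_1-\eta_2(U_0+\eta_1U_1)\end{pmatrix}.$$
Its determinant is a non-zero multiple of $d:=2\varsigma+\eta\cdot\eta-tV'_{11}$. At the point $z=0$, $\eta=ig\nu$, $2\varsigma=g^2$ we have $d=0$, $\nabla_yd=0$ and
$$\partial_\varsigma d=2,\qquad\nabla_\eta d=2ig\nu,\qquad\partial_td=2i\varkappa-V'_{11}.$$
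Now $\varkappa<0$ by \eqref{curv}, and Lemma \ref{quasi} applies again. The kernel vector has $U_2=0$ and
\begin{equation}\label{poltwo}
U_0e+U_1p_1=p_1-ig(\nu\cdot p_1)e .
\end{equation}
Since $\nu$ lies in the span of $p$ and $q$, the real and imaginary parts of these vectors, for $p_1=p$ and $p_1=q$, span $\R^3$.

\medskip\noindent\emph{Conclusion.}
In both regions we take the two quasi-modes given by Lemma \ref{quasi}, undo the scalings and multiply by $e^{ik_0e\cdot(x-x_0)}$. Let $W^1,\dots,W^4$ be the real and imaginary parts of the resulting fields. The angles of $x_*$ range over compact sets, so finitely many parameter neighbourhoods suffice and all estimates are uniform. The supports lie in $B(x_0,2bR)$. Derivatives in $x$ are bounded multiples of $h\partial_z$, which gives (i). The errors are $O(h^n)$ for all $n$, and $\Phi$ and $\eps_0$ are real, which gives (ii). After division of their $e$-components by $b$, the values at $x_0$ are as close as we like to the real and imaginary parts of \eqref{polone} or \eqref{poltwo}. So one of the determinants in (iii) is at least a fixed positive multiple of $b=R^{-\tau}$.
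\end{proof}

\subsection{A solution near infinity}

We cannot expect a superposition of packets to be free of zeros. Generically, however, its zeros avoid a given surface. We therefore move the error into a thin neighbourhood of the set
$$\Sigma:=\{x\in\R^3:\ x_i\in\mathbb Z\text{ for some }i\}.$$

\begin{lem}\label{exterior}
Outside some ball there are a smooth real field $E_\infty$ and a smooth real symmetric $\eps_\infty$ with the following properties: $\cL_{\eps_\infty}E_\infty=0$, the difference $\eps_\infty-\eps_0$ is rapidly decreasing, all derivatives of $e^\Phi E_\infty$ are $O(r^9)$, and $E_\infty$ has no zero on $\Sigma$.
\end{lem}

\begin{proof}
All statements refer to large $r$. Choose a set of centres $x_0$, with $O(R^9)$ of them in each ball $B_R$, such that every $x$ has a centre within distance $r^{-2}$. Let $W$ be the sum of all the corresponding fields of Lemma \ref{packets}, with independent random coefficients uniformly distributed in $[-1,1]$. Only centres with $2r/3\leq|x_0|\leq2r$ contribute at $x$. Hence, for every choice of the coefficients, $|\partial^\beta W|\leq C_\beta r^9$, and $e^\Phi F$ is rapidly decreasing, where
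$$F:=\cL_{\eps_0}(e^{-\Phi}W).$$

By (i) and (iii), at each $x$ three of the summands have a determinant of modulus at least $1/r$. Conditioning on the other coefficients, we see that $W(x)$ has a probability density on $\R^3$ bounded by $r$. Let
$$\mathcal N:=\{x:\dist(x,\Sigma)\leq r^{-32}\}.$$
The set $\mathcal N\cap\{R\leq r\leq2R\}$ is covered by $O(R^{67})$ balls of radius $R^{-32}$ centred in it. If $|W|<R^{-32}$ somewhere in such a ball, then $|W|\leq CR^{-23}$ at its centre. The probability that this happens for at least one ball is at most $CR^{67}\cdot R\cdot R^{-69}=C/R$. This is summable over dyadic $R$. By the Borel--Cantelli lemma we can fix the coefficients so that
\begin{equation}\label{lower}
|W|\geq r^{-32}\quad\text{in }\mathcal N\text{ for all large }r .
\end{equation}

Next we remove the error outside $\mathcal N$. Let $Q$ be one of the open unit cubes forming $\R^3\setminus\Sigma$, with centre $x_Q$. We regard the concentric cube of side two as a torus. Let $\chi_0$ be a cut-off function supported in the interior of this larger cube and equal to one on $Q$, the same for all $Q$ up to translation. On the torus, $\curl\curl-1$ has the eigenvalues $-1$ and $|\xi|^2-1$, $\xi\in\pi\mathbb Z^3$. Its inverse therefore has norm one in $L^2$. For large $|x_Q|$, a Neumann series yields a real periodic solution of
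$$(\curl\curl-1-\chi_0V)w_Q=\chi_0F .$$
Taking difference quotients gives $\|w_Q\|_{H^n}\leq C_n\|\chi_0F\|_{H^n}$ for all $n$, uniformly in $Q$. All derivatives of $\Phi$ of positive order are bounded. So each derivative of $e^\Phi w_Q$ on $Q$ is $O(|x_Q|^{-n})$ for every $n$.

Choose $\chi_Q\in C_c^\infty(Q)$ equal to one at distance at least $|x_Q|^{-33}$ from $\partial Q$, with each derivative bounded by a power of $|x_Q|$. Put
$$E_\infty:=e^{-\Phi}W-\sum_Q\chi_Qw_Q,\qquad F_\infty:=\cL_{\eps_0}E_\infty .$$
Then $e^\Phi E_\infty-W$ and $e^\Phi F_\infty$ are rapidly decreasing, and $\supp F_\infty\subset\mathcal N$. By \eqref{lower}, $|e^\Phi E_\infty|\geq r^{-32}/2$ in $\mathcal N$. Thus $\mathsf A(E_\infty,F_\infty)=\mathsf A(e^\Phi E_\infty,e^\Phi F_\infty)$ is smooth and rapidly decreasing. We take $\eps_\infty:=\eps_0+\mathsf A(E_\infty,F_\infty)$.
\end{proof}

\subsection{Extension to the whole space}

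It remains to fill in a bounded region. We use modes which are almost trapped in a ball of high refractive index.

\begin{lem}\label{core}
For each even $l\geq2$ there are a smooth scalar function $n_l\geq1$, with $n_l-1\in C_c^\infty(B_1)$, and a smooth real solution $G_l$ of $\cL_{n_l}G_l=0$ in $\R^3$ such that, as $l\to\infty$,
$$\min_{2\leq r\leq3}|G_l|\to\infty,\qquad G_l\to0\quad\text{in }C^\infty(\{5\leq r\leq6\}).$$
\end{lem}

\begin{proof}
Let $Y:=P_l(\cos\vartheta)$ be the zonal spherical harmonic, and let $\nabla_S$ be the gradient on the unit sphere. For radial functions $n$ and $w$, the field
$$-\frac1n\curl\Big(\frac wr\,\xh\times\nabla_SY\Big)=\frac1n\Big(\frac{l(l+1)w}{r^2}\,Y\xh+\frac{w'}r\,\nabla_SY\Big)$$
is annihilated by $\cL_n$ if
\begin{equation}\label{ode}
-(w'/n)'+\frac{l(l+1)}{nr^2}\,w=w .
\end{equation}
For $n=1$, one solution is
$$w_l:=(4/r)^l\sum_{j\geq0}c_jr^{2j},\qquad c_0=1,\qquad c_j=\frac{c_{j-1}}{2j(2l+1-2j)} .$$
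Since $|c_j|\leq\big((2l-1)2^jj!\big)^{-1}$ for $j\geq1$, the series tends to one in $C^\infty_{\rm loc}$ as $l\to\infty$.

Let $n=1+\lambda\chi_0(r)$ with $\lambda\ge0$, where $\chi_0\geq0$ is smooth, equal to one on $[0,1/2]$ and supported in $[0,1)$. Let $w$ be the solution of \eqref{ode} which equals $rj_l(\sqrt{1+\lambda}\,r)$ for $r\leq1/2$, with the spherical Bessel function $j_l$. The corresponding field is smooth at the origin. The Pr\"ufer angle of $(w,w'/n)$ at $r=1$ is continuous in $\lambda$. It tends to infinity with $\lambda$, because the number of zeros of $w$ in $(0,1/2)$ does. So for a suitable $\lambda$ a multiple of $w$ equals $w_l$ for $r\geq1$. This defines $n_l$ and $G_l$.

For $5\leq r\leq6$, each derivative of $G_l$ is bounded by $(4/5)^l$ times a power of $l$. By Legendre's equation, the function $Y^2+|\nabla_SY|^2/(l(l+1))$ has the $\vartheta$-derivative $-2\cot\vartheta\,|\nabla_SY|^2/(l(l+1))$. Its minimum is therefore $P_l(0)^2\geq1/(2l)$. Hence $|G_l|\geq c(4/3)^l$ for $2\leq r\leq3$ and large $l$.
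\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $|x|_\infty:=\max_i|x_i|$. Choose an integer $N\geq9$ so large that Lemma \ref{exterior} holds, with $\eps_\infty\geq1/2$, for $|x|_\infty>N-1$. Put
$$A:=\{N-\tfrac12<|x|_\infty<N+\tfrac12\}.$$
The surface $\{|x|_\infty=N\}$ lies in $\Sigma$. So it has a compact neighbourhood $T\subset A$ in which $E_\infty$ has no zero. Choose a smooth real symmetric $\eps_1\geq1/2$ on $\R^3$ which equals $\eps_\infty$ near $\overline A$, and equals $1$ in $B_7$ and near infinity.

For compactly supported $f\in L^2$, let $\cG f$ be the outgoing solution of $\cL_{\eps_1}E=f$. We use the following classical facts for such a locally perturbed medium; see \cite{leis,pww}. The solution exists and is unique. For supports in a fixed compact set, $\cG$ is continuous from $L^2$ to $L^2_{\rm loc}$. Green's formula and the radiation condition give the reciprocity relation $\int\cG f\cdot g=\int f\cdot\cG g$.

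We first use the Runge argument of Lax and Malgrange. Let $U:=B_1\cup\{|x|_\infty>N+1\}$. Suppose that $g\in L^2(A)$ satisfies $\int g\cdot\cG f=0$ for all $f\in C_c^\infty(U)$. Then $\cG g=0$ in $U$. Both components of $\R^3\setminus\overline A$ meet $U$, so $\supp\cG g\subset\overline A$ by Lemma \ref{ucp}. Hence
$$\int g\cdot E_\infty=\int\cG g\cdot\cL_{\eps_1}E_\infty=0 .$$
Thus $E_\infty$ is a limit in $L^2(A)$ of fields $E':=\re\cG f$ with $f\in C_c^\infty(U)$. By interior estimates the convergence also holds in $C^2(T)$. Each $E'$ solves $\cL_{\eps_1}E'=0$ outside $U$.

Let $\chi_1$ and $\chi_2$ be smooth radial functions rising from zero to one within $\{2<r<3\}$ and $\{5<r<6\}$, respectively. Let $f_l$ be equal to $\cL_{\eps_1}((1-\chi_2)G_l)$ for $r>1$ and to zero elsewhere. It is supported in $\{5\leq r\leq6\}$ and tends to zero in $C^\infty$. Put
$$E_l:=\chi_1\,(E'-\re\cG f_l)+(1-\chi_2)G_l .$$
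For fixed $E'$, this field has the following properties.
\begin{itemize}
\item It equals $G_l$ in $B_2$.
\item It solves $\cL_{\eps_1}E_l=0$ for $r\geq3$, $|x|_\infty<N+1$.
\item In $\{2\leq r\leq3\}$, the field $\cL_{\eps_1}E_l$ stays bounded while $\min|E_l|\to\infty$ as $l\to\infty$.
\item It tends to $E'$ in $C^2(T)$.
\end{itemize}

Finally let $\chi_3$ be smooth, equal to one in $\{|x|_\infty<N\}\setminus T$ and to zero in $\{|x|_\infty>N\}\setminus T$. Define
$$E:=\chi_3E_l+(1-\chi_3)E_\infty,\qquad
\eps_2:=\begin{cases}n_l&\text{in }B_1,\\ \eps_1&\text{in }\{|x|_\infty\leq N\}\setminus B_1,\\ \eps_\infty&\text{in }\{|x|_\infty>N\}.\end{cases}$$
Both are smooth, and $\eps_2\geq1/2$. The error $F:=\cL_{\eps_2}E$ is supported in $\{2\leq r\leq3\}\cup T$. We choose first $E'$ close to $E_\infty$ in $C^2(T)$ and then $l$ large. Then $E\neq0$ and $|F|\leq|E|/12$ on this set. Now $\eps:=\eps_2+\mathsf A(E,F)$ is smooth, real and symmetric, with $\eps\geq1/4$ and $\cL_\eps E=0$ in $\R^3$. Near infinity, $(\eps,E)=(\eps_\infty,E_\infty)$. The asserted estimates follow from Lemma \ref{exterior} and $\Phi\geq r^{1-\tau}$.
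\end{proof}

\section{Solution theory for the radiation problem}

We return to a general exterior domain and consider
\begin{equation}\label{rad}
(M(D)-\omega\Lambda)u=f\quad\text{in }\Omega,\qquad(1+r)^{-t}(S\pm1)u\in L^2(\Omega)\quad\text{for some }t<1/2,
\end{equation}
with a fixed choice of the sign. The boundary is a perfect conductor. This means that, for all $\chi\in C_c^\infty(\R^3)$, we require $\chi H\in H(\curl,\Omega)$ and that $\chi E$ lies in the closure of $C_c^\infty(\Omega)$ in $H(\curl,\Omega)$.

\begin{cor}
Let $\Lambda$ be $\sigma$-moderate and $\omega\in\R\setminus\{0\}$. Then \eqref{rad} has at most one solution.
\end{cor}

\begin{proof}
Let $f=0$. For smooth, real, radial $\chi$ with compact support, the boundary condition gives $\skp{M(D)(\chi u)}{u}=\skp{\chi u}{M(D)u}$. By the symmetry of $\Lambda$ this means $\skp{\chi'Su}{u}=0$. So $Su\cdot\bar u$ has integral zero over almost every large sphere. On such a sphere, the integral of $|(S\pm1)u|^2$ is at least that of $|u|^2$. Hence $r^{-t}u\in L^2$ near infinity, and Theorem \ref{absence} applies.
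\end{proof}

If $\Omega$ has the Maxwell local compactness property and $\Lh=O(r^{-\tau})$ with $\tau>1$, the Fredholm alternative of \cite{pww} and \cite[Section 6]{pauly} states that \eqref{rad} is solvable for every $f$ which satisfies $(1+r)^sf\in L^2$ for some $s>1/2$ and is orthogonal to the solutions of the homogeneous problem. If moreover $\Lambda$ is admissible and $\nabla\Lambda=o(1/r)$, then $\Lambda$ is $1/2$-moderate. In this case the orthogonality condition is void, and \eqref{rad} is uniquely solvable at every non-zero real frequency.

\appendix

\section{Appendix: quasi-modes}

We need a version, for systems and with parameters, of H\"ormander's construction \cite[Section 6.1]{hoer}; for its semiclassical reading see Zworski \cite{zworski}. We use the following fact of linear algebra \cite[Lemma 6.1.4]{hoer}. If $v,f\in\C^n$ and $\im(f\cdot\bar v)>0$, then there is a complex symmetric matrix $\Gamma$ with positive definite imaginary part and $\Gamma v=f$.

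\begin{lem}\label{quasi}
Let $P=\sum_{|\beta|\leq2}A_\beta(z,\alpha,h)(hD)^\beta$, $z\in\R^3$, where $\alpha$ is a finite dimensional real parameter and the $3\times3$-matrices $A_\beta$ are smooth near $(0,\alpha_0,0)$. Put
$$P_0(z,\zeta,\alpha):=\sum_\beta A_\beta(z,\alpha,0)\zeta^\beta,\qquad d:=\det P_0 .$$
Suppose that at a point $(0,\zeta_0,\alpha_0)$ with $\zeta_0\in\R^3$ we have $d=0$, the vectors $\re\nabla_\zeta d$ and $\im\nabla_\zeta d$ are linearly independent, and
$$\im\big(\nabla_zd\cdot\overline{\nabla_\zeta d}\big)<0 .$$
Let $U_*\in\ker P_0(0,\zeta_0,\alpha_0)$. Then for $\alpha$ near $\alpha_0$ and small $h>0$ there are $U=U_{\alpha,h}\in C_c^\infty(B_1)$ such that, uniformly in $\alpha$ and $h$,
$$|(hD)^\beta U|\leq C_\beta,\qquad|\partial^\beta(PU)|\leq C_{\beta,n}h^n\qquad\text{for all }\beta,n,$$
and $U(0)\to U_*$ as $(\alpha,h)\to(\alpha_0,0)$.
\end{lem}

The hypotheses do not change if $d$ is multiplied by a smooth non-vanishing function.

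\begin{proof}
Let $Q(z,\zeta,\alpha)$ be the adjugate of $P_0$. It is a polynomial in $\zeta$. Since $\nabla d\neq0$, we have $Q\neq0$ at the given point. So $P_0$ has rank two there, and the range of $Q$ is the kernel of $P_0$. Choose $a_*$ with $Qa_*=U_*$. The differential operator $PQ(z,hD,\alpha)$ has the scalar semiclassical principal symbol $d$.

By the implicit function theorem there is a smooth real $\zeta(\alpha)$ with $\zeta(\alpha_0)=\zeta_0$ and $d(0,\zeta(\alpha),\alpha)=0$. Let $v(\alpha)$ and $-f(\alpha)$ be the values of $\nabla_\zeta d$ and $\nabla_zd$ at this point. The fact quoted above gives $\Gamma(\alpha_0)$. The map $\Gamma\mapsto\Gamma v$ from symmetric matrices to $\C^3$ is onto. So there is a smooth symmetric $\Gamma(\alpha)$ with $\Gamma v=f$ and $\im\Gamma>0$ for $\alpha$ near $\alpha_0$.

The operator $v\cdot\nabla$ maps the homogeneous polynomials of degree $n+1$ onto those of degree $n$, with a right inverse that is smooth in $\alpha$. Hence we can determine, degree by degree, a formal power series
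$$\psi=\zeta(\alpha)\cdot z+\tfrac12z\cdot\Gamma(\alpha)z+\dots$$
with $d(z,\nabla\psi,\alpha)=0$. By Borel's lemma it is the Taylor series of a smooth function $\psi(z,\alpha)$. Near $z=0$ we have $\im\psi\geq c|z|^2$. Moreover,
$$e^{-i\psi/h}PQ\,e^{i\psi/h}=d(z,\nabla\psi,\alpha)+h\big(\nabla_\zeta d(z,\nabla\psi,\alpha)\cdot D+B(z,\alpha)\big)+h^2P',$$
where $B$ is a smooth matrix and $P'$ is a differential operator with coefficients smooth in $(z,\alpha,h)$.

By the same surjectivity, the transport equations for $a\sim\sum_nh^na_n(z,\alpha)$ can be solved successively in formal power series in $z$, with $a_0(0,\alpha)=a_*$. Borel's lemma gives a smooth $a(z,\alpha,h)$ for which $e^{-i\psi/h}PQ(e^{i\psi/h}a)$ vanishes to infinite order at $(z,h)=(0,0)$. Put $U:=\chi\,Q(z,hD,\alpha)(e^{i\psi/h}a)$, where $\chi$ has small support and equals one near $0$. The assertions follow from $|z|^{2n}e^{-c|z|^2/h}\leq C_nh^n$ and $U(0)=Q(0,\zeta(\alpha),\alpha)a_*+O(h)$.
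\end{proof}

\section{Appendix: some calculations}

\begin{lem}\label{param}
For given $c>0$ and $K\geq1$, the inequalities \eqref{small} hold for all $\lambda\geq0$ if $\theta$ is small and $r$ is large.
\end{lem}

\begin{proof}
Let $\theta\leq1\leq r$. In this proof, constants may depend on $c$. We have $\kappa\gtrsim r^{2\sigma-1}$, and $\sigma\geq1/3$ gives $\delta^3r\leq\theta^3$ and $\delta/\kappa\lesssim\theta$. Inserting $L=(r/\kappa)^{1/2}+\delta r/k$, we find
\begin{align*}
L/r&\leq(\kappa r)^{-1/2}+\delta,&
\delta k/\kappa&\lesssim\theta,\\
k\delta'L^2&\lesssim\theta r^{2\sigma-1}k/\kappa+\theta^3\lesssim\theta,&
\kappa L^3/r^2&\lesssim(\kappa r)^{-1/2}+\delta^3r,\\
\delta\gamma^2L^2&\lesssim\delta+\delta^3r,&
\delta^2L&\lesssim\theta^2r^{1-3\sigma}+\delta^3r .
\end{align*}
All six quantities are thus $\lesssim\theta+r^{-\sigma}$, uniformly in $\lambda$. This gives the first and the third inequality in \eqref{small}. The other two follow from
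$$\frac s\kappa=K\Big(\frac\ell r+\frac{\delta k}\kappa\Big),\qquad
\frac{s(\rho+\delta)\ell}k\leq K\Big(\frac{\kappa\ell^3}{r^2}+2\delta\gamma^2\ell^2+\delta^2\ell\Big),$$
since $\ell=KL$.
\end{proof}

\begin{lem}\label{symm}
Let $\zeta=(m,0,z)$ with $m^2+z^2=1$, $m\neq0$, and let $n=(-z,0,m)$. With $C_1$ from \eqref{cone} and $J$ from \eqref{J}, both off-diagonal entries of $\pi C_1(\zeta)J$ are equal to $e_2\cdot(\eh-\mh)n$.
\end{lem}

\begin{proof}
We have $e_3-z\zeta=mn$, and $(a\times n)_3=za_2$, $(\zeta\times a)_3=ma_2$ for $a\in\C^3$. Since $J(0,1)=(e_2,n)/m$ and $\eh$ is symmetric, the entry $(1,2)$ is
$$m^{-1}\big(e_3\cdot\eh e_2-z\,e_2\cdot\eh\zeta-m\,e_2\cdot\mh n\big)=e_2\cdot(\eh-\mh)n .$$
Since $J(1,0)=(n,-e_2)/m$ and $\mh$ is symmetric, the entry $(2,1)$ is
$$m^{-1}\big(-e_3\cdot\mh e_2+z\,e_2\cdot\mh\zeta+m\,e_2\cdot\eh n\big)=e_2\cdot(\eh-\mh)n ,$$
which is the same number.
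\end{proof}

\end{document}
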